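\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ul{\mathrm{ul}}
\def\dd{\,\mathrm{d}}

\title[Quasicontinuum limit without precompression]{Justification of the Quasicontinuum Approximation of Granular Chains without Precompression and through Loss of Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the leading order continuum model of a Hertzian chain with neither precompression nor a smallness condition. The strain may change sign, so that gaps between the beads open and close and the model loses strict hyperbolicity. The approximation holds on the full hyperbolic time scale for every $H^s$ solution, $s>3/2$, whose contacts open and close transversally. For a class of nonnegative solutions which includes compactly supported pulses in the sonic vacuum, we obtain the optimal uniform error $\mathcal O(\eps^2)$. The proofs use weighted relative energy estimates.
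\end{abstract}

\maketitle

\section{Introduction}

A chain of identical beads with displacements $q_n$ and static load $\delta_0\ge0$ obeys \cite{Nest}
\[
\ddot q_n=\sigma(u_n)-\sigma(u_{n+1}),\qquad u_n=\delta_0+q_{n-1}-q_n,\qquad \sigma(u)=u_+^p,
\]
where $u_+=\max(u,0)$ and $p>1$. Spheres correspond to $p=3/2$. We have absorbed the load into the strain $u_n$, which is the overlap of two neighbors when positive and minus the gap between them when negative. With $v_n=-\dot q_n$ the equations read
\begin{equation}\label{law}
\dot u_n=v_n-v_{n-1},\qquad \dot v_n=\sigma(u_{n+1})-\sigma(u_n)\qquad(n\in\Z).
\end{equation}
Long waves $u_n\approx A(X,T)$, $v_n\approx V(X,T)$, with $X=\eps n$ and $T=\eps t$, formally satisfy the p-system
\begin{equation}\label{qc}
A_T=V_X,\qquad V_T=\sigma(A)_X,\qquad\text{and hence}\qquad A_{TT}=(A_+^p)_{XX}.
\end{equation}
Chong, Kevrekidis and Schneider \cite{CKS} proved that this approximation has uniform error $\mathcal O(\eps^{3/2})$ for $t\le T_0/\eps$, provided $\delta_0>0$ and $A-\delta_0$ is small in $H^4$. They asked whether the precompression can be removed. We show that it can, and that the beads need not even stay in contact.

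Put $X_n=\eps n$, $W(u)=u_+^{p+1}/(p+1)$ and $W(u|a)=W(u)-W(a)-\sigma(a)(u-a)$. We use the averages
\[
\bar V_n=\int_0^1V(X_n+\eps y)\dd y,\qquad \langle F\rangle_n=\int_{-1}^1(1-|y|)F(X_n+\eps y)\dd y.
\]
Our main result is the following.

\begin{theorem}\label{th1}
Let $p>1$, $T_0>0$ and $3/2<s<5/2$. Let $(A,V)$ be a $C^1$ solution of \eqref{qc} on $\R\times[0,T_0]$ with
\begin{equation}\label{reg}
\sup_{T\in[0,T_0]}\big(\|A\|_{H^s_\ul}+\|V_X\|_{H^{s-1}_\ul}\big)<\infty.
\end{equation}
Assume that for some $\kappa>0$
\begin{equation}\label{trans}
|A_T|\ge\kappa\quad\text{wherever}\quad|A|\le\kappa,
\end{equation}
or, more generally, that $A$ has a contact clock (Definition \ref{clock}). Then for every $\gamma\in(1/2,s-1)$ there are $C,\eps_0>0$ such that for $\eps\in(0,\eps_0)$ the solution of \eqref{law} with $u_n(0)=\langle A(\cdot,0)\rangle_n$ and $v_n(0)=\bar V_n(0)$ exists on $[0,T_0/\eps]$ and satisfies there
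\begin{align}
\sup_{Y\in\R}\ \eps\sum_{|X_n-Y|\le1}\Big(|v_n(t)-\bar V_n(\eps t)|^2+W\big(u_n(t)\,|\,A(\eps n,\eps t)\big)\Big)&\le C\eps^{2\gamma},\label{ms}\\
\sup_{n\in\Z}\Big(|v_n(t)-V(\eps n,\eps t)|+|\sigma(u_n(t))-\sigma(A(\eps n,\eps t))|\Big)&\le C\eps^{\gamma-1/2}.\label{unif}
\end{align}
\end{theorem}

Neither the size nor the sign of $A$ is restricted. For periodic solutions, \eqref{trans} says only that $A_T\neq0$ at the zeros of $A$. By \eqref{unif}, the strain converges at the rate $\eps^{\gamma-1/2}$ on every set $\{A\ge a_0>0\}$. In the gaps it converges in the mean: integrating \eqref{law} in time gives $\eps\sum_{n=j}^k(u_n-\langle A\rangle_n)=\mathcal O(\eps^{\gamma-1/2})$, uniformly in $j\le k$.

Low regularity matters here, because $\sigma(A)$ is not smooth across a contact front. In Section \ref{sec:exist} we show that the theorem covers the collision of a loose chain with any smooth, nonconstant, periodic velocity profile, for some time beyond the first impact. For spheres every $\gamma<1$ is then allowed.

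When no gaps open we obtain more. Put $\nu=2/(p-1)$ and write $A=c^\nu$, $A_T=wA$, so that $c$ is a multiple of the sound speed. Then \eqref{qc} takes the form
\begin{equation}\label{cw}
c_T=cw/\nu,\qquad w_T=(\nu+2)\big(cc_{XX}+(\nu+1)c_X^2\big)-w^2,
\end{equation}
which makes sense also where $c=0$.

\begin{theorem}\label{th2}
Let $p>1$, and let $(c,w)$ be a classical solution of \eqref{cw} on $\R\times[0,T_0]$ with $c\ge0$ and $\sup_T(\|c\|_{H^4_\ul}+\|w\|_{H^3_\ul})\le C_1$. Let $A=c^\nu$, and define $V$ up to a constant by \eqref{qc}. There are $C,\eps_0>0$, depending only on $p$, $T_0$ and $C_1$, such that for $\eps\in(0,\eps_0)$ the solution of \eqref{law} with $u_n(0)=A(\eps n,0)$ and $v_n(0)=\bar V_n(0)$ exists on $[0,T_0/\eps]$ and satisfies there
\[
|u_n(t)-A(\eps n,\eps t)|\le C\eps^2\big(c(\eps n,0)+\eps\big)^{\nu-2}\qquad(n\in\Z).
\]
In particular, the uniform error is $\mathcal O(\eps^2)$ for $1<p\le2$.
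\end{theorem}

The constants do not depend on a lower bound for $A$, and $A$ may have compact support. The order $\eps^2$ is optimal (Remark \ref{sharp}). A precompressed solution with $A-\delta_0\in H^4$, $A_T\in H^3$ and $\inf A>0$ satisfies the hypotheses. Thus, for spheres, the rate in \cite{CKS} improves from $3/2$ to $2$ at the same regularity, while smallness and precompression are both dropped.

Besides \cite{CKS}, the closest work concerns the Cauchy--Born rule in elastodynamics. Blanc, Le Bris and Lions \cite{BLL} treat chains with convex potentials as long as the limit is smooth. E and Ming \cite{EM}, Ortner and Theil \cite{OT} and Braun \cite{Braun} treat general lattices, with mean square error $\mathcal O(\eps^2)$ in \cite{OT}. These results use a smooth potential and a uniformly positive stiffness, and both fail for $W$ at zero strain. The log-KdV limit in \cite{DP} assumes precompression. The modulation equation in \cite{BDJ} allows loss of contact, but concerns small oscillations in an on-site potential. Perrin \cite{Perrin} derives a different model, the constrained Euler equations, from particles with a rigid constraint. We know of no earlier error estimate for \eqref{qc} that reaches $A=0$.

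We use the relative energy of Dafermos \cite{Daf} and DiPerna \cite{DiP}; see \cite{BBM} for a discrete version. Weights that are singular at the degenerate set are familiar from linear weakly hyperbolic equations \cite{Ole}. The difficulty here is that the relative energy does not control its own growth in a closing gap, and that the growth rate behind the front is of order $1/A$. We use the fact that the front is supersonic to confine the error ahead of it to a thin layer. Behind the front, an identity for power laws bounds the amplification exponent by $p$, which is exactly what the vanishing stiffness can compensate.

{\bf Notation.} We write $\|F\|_{H^s_\ul}=\sup_Y\|F\|_{H^s(Y-1,Y+1)}$, $F_n=F(X_n,T)$ and $D^\pm f_n=\pm(f_{n\pm1}-f_n)/\eps$. Constants $C$ are independent of $\eps$, $n$, $T$ and $Y$. The relation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. From now on lattice solutions are regarded as functions of $T$.

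\section{Relative energy as the basic tool}

Let $\sigma(u|a)=\sigma(u)-\sigma(a)-\sigma'(a)(u-a)$, which is nonnegative because $\sigma$ is convex.

\begin{lemma}\label{alg}
Let $u,a,g\in\R$ and $\theta>0$. Put $P=\sigma(u)-\sigma(a)$ and $\Lambda=\sigma'(\max(u,a))$. Then
\begin{gather}
a_+\sigma(u|a)\le pW(u|a),\label{a1}\\
|u_+-a_+|^{p+1}\le(p+1)W(u|a),\qquad P^2\le2\Lambda W(u|a),\qquad 2W(u|a)\le\Lambda(u-a)^2,\label{a2}\\
|gP|\le\theta W(u|a)+C\big(\theta^{-1}a_+^{p-1}g^2+\theta^{-p}|g|^{p+1}\big),\label{a3}
\end{gather}
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
From $u\sigma(u)=(p+1)W(u)$ and $a\sigma'(a)=p\sigma(a)$ we get
\[
a\,\sigma(u|a)=pW(u|a)-W(a|u),
\]
and \eqref{a1} follows since $W(a|u)\ge0$.

Next, $W(u|a)$ is the integral of $|\sigma(r)-\sigma(a)|$ over $r$ between $a$ and $u$. The integrand is at least $|r_+-a_+|^p$, at least $(|P|-\Lambda|u-r|)_+$, and at most $\Lambda|r-a|$. Integration gives the three inequalities in \eqref{a2}.

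The first of them implies $\Lambda\lesssim a_+^{p-1}+W(u|a)^{(p-1)/(p+1)}$. The second then gives
\[
|P|\lesssim a_+^{(p-1)/2}W(u|a)^{1/2}+W(u|a)^{p/(p+1)},
\]
and \eqref{a3} follows from Young's inequality.
\end{proof}

\section{Derivation of the error equations}

In the slow time, \eqref{law} reads $\pa_Tu=D^-v$, $\pa_Tv=D^+\sigma(u)$. Averaging \eqref{qc} gives the exact relations
\[
\pa_T\bar V_n=D^+\sigma(A)_n,\qquad \pa_T\langle A\rangle_n=D^-\bar V_n.
\]
Define
\[
R_n=u_n-A_n,\quad z_n=v_n-\bar V_n,\quad P_n=\sigma(u_n)-\sigma(A_n),\quad g_n=(A_T)_n-\langle A_T\rangle_n.
\]
Then
\begin{equation}\label{err}
\pa_TR=D^-z-g,\qquad \pa_Tz=D^+P,
\end{equation}
so that $g$ is the residual. This is an ordinary differential equation in $\ell^\infty\times\ell^\infty$ with locally Lipschitz right-hand side. Its solution continues as long as $z$ stays bounded, since then $R$ does too.

The relative energy density is $\eta_n=z_n^2/2+W(u_n|A_n)$. We have
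\begin{gather*}
\pa_TW(u|A)=P\,\pa_TR+A_T\,\sigma(u|A),\\
z_nD^+P_n+P_nD^-z_n=D^-(z_nP_{n+1}).
\end{gather*}
Let $\phi_n(T)$ be weights that are Lipschitz in $T$ and, together with their derivatives, decay exponentially in $n$. Summation by parts yields, for almost every $T$,
\begin{equation}\label{id}
\frac{\mathrm d}{\mathrm dT}\,\eps\sum_n\phi_n\eta_n=\eps\sum_n\Big(\eta_n\pa_T\phi_n-z_nP_{n+1}D^+\phi_n+\phi_n(A_T)_n\sigma(u_n|A_n)-\phi_ng_nP_n\Big).
\end{equation}
The third term is the obstacle. If $A<0<u$, then $\sigma(u|A)/W(u|A)=(p+1)/u$ is unbounded. If $A>0$, then \eqref{a1} gives only the growth rate $pA_T/A$, which is not integrable at a closing contact.

\section{Contact fronts and local existence for the continuum equation}\label{sec:exist}

The following notion provides a signed time since the closing of a contact.

\begin{definition}\label{clock}
A \emph{contact clock} for $A$ is a bounded Lipschitz function $\tau$ on $\R\times[0,T_0]$ for which there are $\kappa_0,M>0$ such that, for every $X$ and almost every $T$,
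\begin{equation}\label{cl}
\tau_T\ge\kappa_0,\qquad A\le\tau_+,\qquad A_T\le\Big(\frac{\tau_T}{\tau}+M\Big)A_+\quad\text{if }\tau>0.
\end{equation}
\end{definition}

For example, if $A$ is bounded and $A_T\le MA_+$, then a large multiple of $1+T$ is a contact clock.

\begin{lemma}\label{lemclock}
A solution satisfying \eqref{reg} and \eqref{trans} has a contact clock.
\end{lemma}

\begin{proof}
By \eqref{reg} and \eqref{qc}, $A$ and $V$ are Lipschitz, and $V_X$ is uniformly H\"older continuous in $X$. Comparing $V_X$ with difference quotients of $V$ shows that $A_T=V_X$ is uniformly continuous in $(X,T)$. In the open set $\{A<0\}$ we have $V_T=0$, so $A_T$ is locally independent of $T$ there.

Call $(X,T)$ \emph{closing} if $A<\kappa$ and $A_T>0$ at that point. In this case $A_T(X,\cdot)>0$ on all of $[0,T]$. Otherwise $A_T(X,\cdot)$ has a last zero $T'<T$. There $A<\kappa$, hence $A<-\kappa$ by \eqref{trans}. Then $A_T(X,\cdot)$ vanishes near $T'$, a contradiction. If in addition $A(X,T)\ge-\kappa$, then $A_T(X,\cdot)\ge\kappa$ on $[0,T]$. This follows from \eqref{trans} at times when $A\ge-\kappa$, and from the constancy of $A_T$ at earlier times.

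The sets
\[
S_0=\{A\le\kappa/2,\ A_T\ge\kappa\},\qquad S_1=\{A\ge\kappa\}\cup\{A_T\le\kappa/2\}
\]
are a positive distance apart. Choose a Lipschitz function $0\le\chi\le1$ that equals $0$ on $S_0$ and $1$ on $S_1$, and put
\[
\tau(X,T)=\max_{0\le T'\le T}A(X,T')+\frac{\kappa}{2T_0}\int_0^T\chi(X,T')\dd T'.
\]
This function is bounded and Lipschitz, and $A\le\tau$. On $S_1$ we have $\tau_T\ge\kappa/(2T_0)$. Points outside $S_1$ are closing, so the maximum equals $A$ there, and $\tau_T\ge\kappa/2$.

The last condition in \eqref{cl} is trivial if $A_T\le0$. It holds with $M=1+2\|A_T\|_\infty/\kappa$ if $A\ge\kappa/2$. There remain the closing points with $A<\kappa/2$. If $A<-\kappa$, then $\tau<0$ and nothing is required. If $A\ge-\kappa$, then $\chi(X,\cdot)=0$ on $[0,T]$. Hence $\tau=A$ and $\tau_T=A_T$, and the condition holds.
\end{proof}

We now exhibit solutions to which the theorems apply. The methods in the next two lemmas are classical. The use of the sound speed as an unknown is borrowed from gas dynamics with vacuum \cite{MUK}. For other work on \eqref{qc} with vanishing strain, including the role of the condition $|A_T|\lesssim A$, see Hu and Sugiyama \cite{HS} and the references there.

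\begin{lemma}[Sonic vacuum]
For initial data $0\le c_0\in H^4_\ul$ and $w_0\in H^3_\ul$, system \eqref{cw} has a solution as in Theorem \ref{th2} for some $T_0>0$.
\end{lemma}

\begin{proof}
With $b=c_X$, consider
\[
c_T=\frac{cw}\nu,\qquad b_T=\frac{cw_X+bw}\nu,\qquad w_T=(\nu+2)\big(cb_X+(\nu+1)b^2\big)-w^2.
\]
After the second equation is multiplied by $\nu(\nu+2)$, this is a symmetric hyperbolic system with polynomial coefficients. By Kato's theorem \cite{Kato}, such a system with data in $H^3_\ul(\R)$ has a local classical solution that is bounded in $H^3_\ul$. Since $(b-c_X)_T=(b-c_X)w/\nu$, the relation $b=c_X$ persists, and so $c\in H^4_\ul$. Finally,
\begin{equation}\label{cexp}
c(X,T)=c(X,0)\exp\Big(\nu^{-1}\int_0^Tw(X,T')\dd T'\Big)\ge0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Impact in a loose chain]\label{loose}
Let $A_0<0$ and $V_0$ be smooth with a common period, and let $V_0$ be nonconstant. Let $T_1$ be the first time at which $a(X,T)=A_0(X)+TV_0'(X)$ has a zero. Then for some $T_0>T_1$ system \eqref{qc} has a periodic $C^1$ solution with data $(A_0,V_0)$ and with $\{A>0\}=\{a>0\}$. It satisfies \eqref{trans}, and \eqref{reg} for all $s<\min(2,p+1/2)$.
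\end{lemma}

\begin{proof}
Where $a\le0$ we take the free flight $(A,V)=(a,V_0)$. Modulo the period, the zeros of $a(\cdot,T_1)$ lie in the interiors of finitely many disjoint compact intervals on which $V_0'>0$. We work near one of them. Let $\xi$ be the inverse of $V_0$ there, and let $\vartheta=-(A_0/V_0')\circ\xi$.

Put $\Phi(A)=\int_0^A\sqrt{\sigma'}$ and $\beta=(p-1)/(2p+2)$. Let $\mu_\alpha$ be the probability measure on $[-1,1]$ proportional to $(1-y^2)^\alpha\dd y$. For small $|A|$ define
\begin{align*}
\mathcal T(A,V)&=\int\vartheta(V+y\Phi(A))\dd\mu_{\beta-1}(y)+A\int\xi'(V+y\Phi(A))\dd\mu_{-\beta}(y),\\
\mathcal X(A,V)&=\xi(V)+\int_0^A\sigma'(A')\,\mathcal T_V(A',V)\dd A'.
\end{align*}
For $A>0$, the equation $\mathcal T_{AA}=\sigma'(A)\mathcal T_{VV}$ becomes the Euler--Poisson--Darboux equation
\[
\mathcal T_{\Phi\Phi}+2\beta\Phi^{-1}\mathcal T_\Phi=\mathcal T_{VV}.
\]
The two terms of $\mathcal T$ are its classical Poisson solutions, since $A$ is a multiple of $\Phi^{1-2\beta}$. Hence $\mathcal X_A=\sigma'(A)\mathcal T_V$ and $\mathcal X_V=\mathcal T_A$, and this is also true for $A\le0$. These two relations say that a local $C^1$ inverse of $(\mathcal X,\mathcal T)$ solves \eqref{qc}.

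The integrals in $\mathcal T$ are even in $\Phi$. They are therefore smooth functions of $V$ and $\Phi^2$ \cite{Wh}, and $\Phi^2$ is a multiple of $A\sigma(A)$. Substituting $A'=yA$ in $\mathcal X$, we find $(\mathcal X,\mathcal T)=\Psi(A,V,\sigma(A))$ with $\Psi$ smooth. The map $\Psi(A,V,0)=(\xi,\vartheta+A\xi')$ is the inverse of the free flight. For small $|\zeta|$, the map $\Psi(\cdot,\cdot,\zeta)$ thus has a smooth inverse $\Theta(X,T,\zeta)$, with $\Theta(X,T,0)=(a,V_0)$.

Since $\sigma\in C^1$ and $\sigma'(0)=0$, the implicit function theorem solves
\begin{equation}\label{impl}
(A,V)=\Theta(X,T,\sigma(A))
\end{equation}
wherever $|a|$ is small. The solution is $C^1$, equals the free flight for $a\le0$, and satisfies $A\simeq a$ for $a>0$. For $T_0$ close to $T_1$ this defines $(A,V)$ on the whole strip. At the zeros of $A$ we have $A_T=V_0'>0$, so \eqref{trans} holds by compactness.

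On $\{a>0\}$, differentiation of \eqref{impl} gives $|A_X|\lesssim|a_X|+a^p$, and then
\[
|A_{XX}|+|V_{XX}|\lesssim1+a^{p-2}a_X^2.
\]
Let $1<r\le2$ with $\alpha=(2-p)r<1$. Integrating by parts over one period,
\[
\int_{\{a>0\}}a^{-\alpha}|a_X|^{2r}\dd X\lesssim\int_{\{a>0\}}a^{-\alpha}a_X^2\dd X=-\frac1{1-\alpha}\int a_+^{1-\alpha}a_{XX}\dd X\lesssim1.
\]
The functions $A_X-a_X$ and $V_X-V_0'$ are continuous and vanish outside $\{a>0\}$. Hence $A$ and $V$ are bounded in $W^{2,r}\subset H^{5/2-1/r}$, uniformly in $T$. Varying $r$ gives the stated range of $s$.
\end{proof}

The reversal $(A,V)(X,T)\mapsto(A,-V)(X,T_0-T)$ preserves \eqref{qc}, \eqref{reg} and \eqref{trans}. It turns these solutions into ones in which a compressed region breaks up.

\section{Bounds for the residual}

\begin{lemma}\label{res1}
Assume \eqref{reg}, and let $\omega_n=e^{-|X_n-Y|}$ with $Y\in\R$. Then
\[
|\langle A\rangle_n-A_n|\lesssim\eps^{s-1/2},\qquad|g_n|\lesssim1,\qquad\eps\sum_n\omega_ng_n^2\lesssim\eps^{2s-2}.
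\]
\end{lemma}

\begin{proof}
The first bound holds because the averaging kernel is even and $A_X$ is H\"older continuous with exponent $s-3/2$. The second holds because $A_T$ is bounded.

For the third, let $F\in H^r(\R)$ with $r=s-1\in(1/2,3/2)$, and put
\[
G=F-\int_{-1}^1(1-|y|)F(\cdot+\eps y)\dd y.
\]
Then $|\widehat G(k)|\lesssim\min(1,\eps^2k^2)|\widehat F(k)|$. Since $r>1/2$, we have $\sum_n|f(n)|^2\lesssim\|f\|_{H^r}^2$. Rescaling this inequality gives
\[
\eps\sum_n|G(X_n)|^2\lesssim\int(1+|\eps k|^{2r})|\widehat G(k)|^2\dd k\lesssim\eps^{2r}\|F\|_{H^r}^2.
\]
Apply this to $A_T$ multiplied by a cutoff equal to one on $[j-1,j+2]$, and sum over $j\in\Z$ with the weights $e^{-|j-Y|}$.
\end{proof}

\begin{lemma}\label{res2}
In the setting of Theorem \ref{th2}, put
\[
\ell_n=c(X_n,0)+\eps,\qquad k_n=\eps^{-1}\int_{X_{n-1}}^{X_{n+1}}|\pa_X^4c|^2\dd X.
\]
Then
\[
|g_n|\lesssim\eps^2\ell_n^{\nu-2},\qquad|\pa_Tg_n|^2\lesssim\eps^4\ell_n^{2\nu-4}(1+\ell_nk_n).
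\]
\end{lemma}

\begin{proof}
By \eqref{cexp}, $c(X,T)\simeq c(X,0)$. Let $L\ge1$ be a Lipschitz constant of $c(\cdot,0)$. Note that $c$ is bounded in $C^3$ and $w$ in $C^2$.

Suppose $c(X_n,0)\ge2L\eps$. Then $c\simeq\ell_n$ on $[X_{n-1},X_{n+1}]$. Since $A_T=wc^\nu$ and $A_{TT}=\pa_X^2c^{\nu+2}$, we have on that interval
\[
|\pa_X^2A_T|\lesssim\ell_n^{\nu-2},\qquad|\pa_X^2A_{TT}|\lesssim\ell_n^{\nu-2}+\ell_n^{\nu+1}|\pa_X^4c|.
\]
Both claims follow from $|\langle F\rangle_n-F_n|\le\eps\int_{X_{n-1}}^{X_{n+1}}|F_{XX}|\dd X$.

Otherwise $\ell_n\simeq\eps$ and $|A_T|+|A_{TT}|\lesssim c^\nu\lesssim\eps^\nu$ on the interval, which again gives both claims.
\end{proof}

\section{The error estimates through loss of contact}

We prove Theorem \ref{th1}. By Lemma \ref{lemclock} there is a contact clock $\tau$ in either case. Let $L\ge1$ be its Lipschitz constant, and set
\[
B=2L+2,\qquad K=p+2(s-1-\gamma)>p,\qquad\text{so that}\qquad\eps^{p-K+2s-2}=\eps^{2\gamma}.
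\]
A number $\rho\in(0,1]$, independent of $\eps$, will be chosen below, and $\eps_0$ may depend on it. Constants depend on $\rho$ only when written $C_\rho$.

Initially $z=0$ and $|R_n|\lesssim\eps^{s-1/2}$. For small $\eps$ there is thus a maximal time $T_*\in(0,T_0]$ up to which $\sup_n\eta_n\le\rho^{p+1}/(p+1)$. By \eqref{a2} and \eqref{cl}, on $[0,T_*]$ we have
\begin{equation}\label{boot}
(u_n)_+\le(\tau_n)_++\rho,\qquad P_n^2\lesssim\big((\tau_n)_++\rho\big)^{p-1}\eta_n\lesssim\eta_n.
\end{equation}
We first estimate the error ahead of the front and in a layer of width $\mathcal O(\eps)$ behind it.

\begin{lemma}\label{layer}
If $\rho$ is small enough, then for small $\eps$ and $T\le T_*$
\[
\eta_n\lesssim\eps^{p+2s-2}\qquad\text{whenever }\tau_n\le2B\eps.
\]
\end{lemma}

\begin{proof}
Let $\bar R_n=u_n-\langle A\rangle_n$. Then $\pa_T\bar R=D^-z$, and $\bar R=z=0$ at $T=0$. Put
\[
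Z=\sup_{n,\ T\le T_*}|z_n|e^{-\tau_n/\eps},
\]
which is finite because $z$ and $\tau$ are bounded. Since $\tau_T\ge\kappa_0$ and $|\tau_{n\pm1}-\tau_n|\le L\eps$,
\begin{equation}\label{expint}
\frac1\eps\int_0^Te^{\tau_j(T')/\eps}\dd T'\le\frac{e^L}{\kappa_0}\,e^{\tau_n(T)/\eps}\qquad\text{for }|j-n|\le1.
\end{equation}
Hence $|\bar R_n|\lesssim Ze^{\tau_n/\eps}$.

We split $P_n$ into two parts. Both $A_n$ and $\langle A\rangle_n$ are at most $(\tau_n+L\eps)_+$. So Lemma \ref{res1} gives
\[
|\sigma(\langle A\rangle_n)-\sigma(A_n)|\lesssim(\tau_n+L\eps)_+^{p-1}\eps^{s-1/2}\lesssim\eps^{p+s-3/2}e^{\tau_n/\eps}.
\]
If $\tau_n\le\rho$ and $L\eps\le\rho$, then $u_n$ and $\langle A\rangle_n$ are at most $2\rho$, and
\[
|\sigma(u_n)-\sigma(\langle A\rangle_n)|\lesssim\rho^{p-1}|\bar R_n|.
\]
If $\tau_n>\rho$, this difference is at most $C\le Ce^{-\rho/\eps}e^{\tau_n/\eps}$.

Integrating $\pa_Tz=D^+P$ and using \eqref{expint}, we obtain
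\[
Z\le C\big(\rho^{p-1}Z+e^{-\rho/\eps}+\eps^{p+s-3/2}\big).
\]
Take $C\rho^{p-1}\le1/2$. Then $Z\lesssim\eps^{p+s-3/2}$ for small $\eps$.

For $\tau_n\le2B\eps$ it follows that $|z_n|+|\bar R_n|\lesssim\eps^{p+s-3/2}$. Hence $|R_n|\lesssim\eps^{s-1/2}\le\eps$ and $(u_n)_++(A_n)_+\lesssim\eps$. The last inequality in \eqref{a2} now gives
\[
\eta_n\lesssim\eps^{2p+2s-3}+\eps^{p-1}\eps^{2s-1}\lesssim\eps^{p+2s-2}.\qedhere
\]
\end{proof}

Let $h$ be the continuous function with $h(\tau)=0$ for $\tau\le\eps$ and $h(\tau)=\tau^{-K}$ for $\tau\ge2\eps$, and affine in between. We apply \eqref{id} with
\[
\phi_n=h(\tau_n)\,\omega_n,\qquad E=\eps\sum_n\phi_n\eta_n.
\]
Put $\theta=(K-p)\kappa_0/3$. At every site with $\tau_n>\eps$, two estimates hold. First, by \eqref{cl} and \eqref{a1},
\begin{equation}\label{t1}
(A_T)_n\sigma(u_n|A_n)\le p\Big(\frac{\pa_T\tau_n}{\tau_n}+M\Big)\eta_n.
\end{equation}
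Second, we use \eqref{a3} with parameter $\theta/\tau_n$. Since $(A_n)_+\le\tau_n$ and $|g_n|\lesssim1$,
\begin{equation}\label{t2}
\phi_n|g_nP_n|\le\frac\theta{\tau_n}\phi_n\eta_n+C\phi_n\tau_n^pg_n^2\le\frac\theta{\tau_n}\phi_n\eta_n+C\eps^{p-K}\omega_ng_n^2.
\end{equation}
Sites with $\tau_n<-B\eps$ contribute nothing to \eqref{id}. The others fall into two groups.

\emph{Sites in the layer $|\tau_n|\le B\eps$.} Here $|\pa_T\phi_n|+|D^+\phi_n|\lesssim\eps^{-K-1}\omega_n$. By \eqref{boot}, $|z_nP_{n+1}|\lesssim\eta_n+\eta_{n+1}$. Together with \eqref{t1}, \eqref{t2} and Lemma \ref{layer}, this bounds the summand in \eqref{id} by
\begin{equation}\label{t3}
C\eps^{2\gamma-1}\omega_n+C\eps^{p-K}\omega_ng_n^2.
\end{equation}

\emph{Sites with $\tau_n>B\eps$.} Here $\max(2\eps,\tau_n/2)\le\tau_{n+1}\le2\tau_n$. Therefore $\phi_{n+1}\simeq\phi_n$ and, as $\tau$ is bounded, $|D^+\phi_n|\lesssim\phi_n/\tau_n$. Since $\pa_T\phi_n=-K\phi_n\pa_T\tau_n/\tau_n$, inequality \eqref{t1} gives
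\[
\eta_n\pa_T\phi_n+\phi_n(A_T)_n\sigma(u_n|A_n)\le\Big(-\frac{3\theta}{\tau_n}+pM\Big)\phi_n\eta_n.
\]
For the flux term we use \eqref{boot} and distinguish the cases $\tau_n\le\rho$ and $\tau_n>\rho$:
\[
|z_nP_{n+1}D^+\phi_n|\lesssim\frac{(\tau_n+\rho)^{(p-1)/2}}{\tau_n}\phi_n(\eta_n+\eta_{n+1})\le\sum_{j=n}^{n+1}\Big(\frac{C\rho^{(p-1)/2}}{\tau_j}+C_\rho\Big)\phi_j\eta_j.
\]
We now fix $\rho$ so small that Lemma \ref{layer} applies and the singular flux terms add up to at most $\theta\phi_j\eta_j/\tau_j$ at each site $j$. If $\tau_j>B\eps$, this term and the first term of \eqref{t2} are absorbed by $-3\theta\phi_j\eta_j/\tau_j$. If not, then $j$ lies in the layer, and the term is bounded as in \eqref{t3}.

Summing over $n$ and using Lemma \ref{res1}, we arrive at
\[
\frac{\mathrm dE}{\mathrm dT}\le C_\rho E+C\eps^{2\gamma}+C\eps^{2\gamma-1}\,\eps\sum_{|\tau_n|\le B\eps}\omega_n.
\]
Each site spends a time of at most $2B\eps/\kappa_0$ in the layer, and $\eps\sum_n\omega_n\lesssim1$. The time integral of the last term is therefore $\mathcal O(\eps^{2\gamma})$.

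At $T=0$, for sites with $\tau_n>\eps$, \eqref{a2} and Lemma \ref{res1} give
\[
\phi_n\eta_n\lesssim\tau_n^{p-1-K}\eps^{2s-1}\omega_n\le\eps^{2\gamma}\omega_n.
\]
Gronwall's inequality now yields $E\le C_\rho\eps^{2\gamma}$ on $[0,T_*]$, uniformly in $Y$.

Where $\tau_n\ge2\eps$ we have $\phi_n\gtrsim\omega_n$, and elsewhere Lemma \ref{layer} gives $\eta_n\lesssim\eps^{2\gamma}$. This proves \eqref{ms} on $[0,T_*]$. In particular,
\[
\sup_n\eta_n\le C_\rho\eps^{2\gamma-1}.
\]
Since $\gamma>1/2$, this improves strictly on the bound defining $T_*$ when $\eps$ is small. Hence $T_*=T_0$. Finally, \eqref{unif} follows from $z_n^2+P_n^2\lesssim\eta_n$ and $|\bar V_n-V_n|\lesssim\eps$. Theorem \ref{th1} is proved. \qed

\section{The optimal rate in the sonic vacuum}

We prove Theorem \ref{th2}. Now $R=z=0$ at $T=0$. We will use $\nu(p-1)=2$ and $\nu(p+1)=2\nu+2$.

\subsection*{Weights} Let $N\ge1$ be a constant to be chosen, and let $\eps\le1/N$. Until $N$ is fixed, all constants are independent of it. Let $L\ge1$ be a Lipschitz constant of $c(\cdot,0)$. For a lattice point $Y=X_j$ define
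\[
\lambda(X)=c(X,0)+N\eps,\qquad d(X)=\Big|\int_Y^X\frac{\mathrm dX'}{\lambda(X')}\Big|,\qquad\phi_n=e^{-((2\nu+3)L+1)d(X_n)}.
\]
We have $|\log(\lambda(X)/\lambda_j)|\le Ld(X)$ and $\eps\le\lambda\lesssim1$. So $\lambda$ and $d$ vary boundedly over one cell, in the sense that $\lambda_{n+1}\simeq\lambda_n$ and $\phi_{n+1}\simeq\phi_n$, and $|D^+\phi_n|\lesssim\phi_n/\lambda_n$.

For $|\alpha|\le2\nu+2$ we have $\phi_n\lambda_n^\alpha\le\lambda_j^\alpha e^{-(L+1)d(X_n)}$. Using $\int e^{-d}\lambda^{-1}\dd X=2$ for the first sum below, and $d(X)\gtrsim|X-Y|$ together with $c\in H^4_\ul$ for the second, we get
\begin{equation}\label{sums}
\eps\sum_n\phi_n\lambda_n^\alpha\lesssim\lambda_j^{\alpha+1},\qquad\eps\sum_n\phi_n\lambda_n^\alpha k_n\lesssim\lambda_j^\alpha.
\end{equation}

\subsection*{First energy estimate} Consider the maximal time interval on which $|(u_n)_+-A_n|\le\lambda_n^\nu$ for all $n$. There $\sigma'(\max(u_n,A_n))\lesssim\lambda_n^2$, so by \eqref{a2}
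\[
|z_nP_{n+1}|\lesssim\lambda_n(\eta_n+\eta_{n+1}).
\]
By \eqref{a1}, $A_T\sigma(u|A)=wA\sigma(u|A)\le C\eta$. By \eqref{a3} and Lemma \ref{res2}, which also gives $|g_n|^{p-1}\lesssim\ell_n^2$,
\[
|g_nP_n|\le\eta_n+C\eps^4\ell_n^{2\nu-2}.
\]
Identity \eqref{id} and Gronwall's inequality therefore give
\begin{equation}\label{first}
\eps\eta_j\le\eps\sum_n\phi_n\eta_n\lesssim\eps\sum_n\phi_n\,\eps^4\ell_n^{2\nu-2}.
\end{equation}
Since $\eps^4\ell_n^{2\nu-2}\le\eps^2\lambda_n^{2\nu}$, we obtain from \eqref{sums}
\[
\eta_j\lesssim\eps\lambda_j^{2\nu+1}\le N^{-1}\lambda_j^{2\nu+2}.
\]
Thus $|(u_j)_+-A_j|\le CN^{-1/(p+1)}\lambda_j^\nu$ for every $j$, by \eqref{a2}.

Fix $N$ so large that the right-hand side is at most $\lambda_j^\nu/2$, and also at most $A_j/2$ wherever $c(X_j,0)\ge N\eps$. This is possible because $A_j\simeq\lambda_j^\nu$ at such sites. The maximal interval is then $[0,T_0]$, and
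\begin{equation}\label{lower}
u_n\simeq A_n\simeq\lambda_n^\nu\qquad\text{wherever }c(X_n,0)\ge N\eps.
\end{equation}

From here on constants may depend on $N$, so $\ell_n\simeq\lambda_n$. Then \eqref{first} gives $\eta_n\lesssim\eps^3\lambda_n^{2\nu-1}$, and in particular $|z_n|\lesssim\eps\lambda_n^\nu$. By \eqref{err} and Lemma \ref{res2},
\begin{equation}\label{rough}
|R_n|+|\pa_Tu_n|\lesssim\lambda_n^\nu.
\end{equation}

\subsection*{Second energy estimate} Introduce
\[
y=\pa_Tz=D^+P,\qquad S=\pa_TR-wR=\pa_Tu-wu,\qquad m=\sigma'\big(\max(u,(N\eps)^\nu)\big).
\]
By \eqref{lower} and \eqref{rough},
\[
m_n\simeq\lambda_n^2,\qquad|\pa_Tm_n|\lesssim m_n,\qquad|m_n-\sigma'(u_n)|\lesssim\eps^2,\qquad|P_n|\lesssim\lambda_n^2|R_n|.
\]
The homogeneity of $\sigma$ gives $\pa_TP=\sigma'(u)S+pwP$. Consequently,
\begin{align*}
\pa_Ty&=D^+(mS)+D^+\big((\sigma'(u)-m)S\big)+pD^+(wP),\\
\pa_TS&=D^-y-\pa_Tg-wS-(w_T+w^2)R,\\
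\pa_TR&=S+wR.
\end{align*}
The coefficients $w$, $D^+w$ and $w_T$ are bounded.

Let $e_n=\frac12(y_n^2+m_nS_n^2+\lambda_n^2R_n^2)$. The second term in the equation for $y$ is at most $C\eps(|S_n|+|S_{n+1}|)$ in modulus, and $\eps\le\lambda_n$. The third equals $p(w_{n+1}y_n+P_nD^+w_n)$. Both are therefore $\mathcal O((e_n+e_{n+1})^{1/2})$, and
\[
\pa_Te_n\le D^-(y_nm_{n+1}S_{n+1})+C\big(e_n+e_{n+1}+\lambda_n^2|\pa_Tg_n|^2\big).
\]
The flux satisfies $|y_nm_{n+1}S_{n+1}|\lesssim\lambda_n(e_n+e_{n+1})$. At $T=0$ we have $y=R=0$ and $S=-g$.

Multiply by $\eps\phi_n$ and sum by parts. Lemma \ref{res2}, \eqref{sums} and Gronwall's inequality give
\[
\eps\sum_n\phi_ne_n\lesssim\eps^4\lambda_j^{2\nu-1}.
\]
On the set $I$ of sites with $0\le X_n-X_j\le\lambda_j/(2L)$ we have $\phi_n\simeq1$ and $\lambda_n\simeq\lambda_j$. This set has $\simeq\lambda_j/\eps$ elements. The discrete Sobolev inequality yields
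\[
P_j^2\lesssim\frac\eps{\lambda_j}\sum_{n\in I}P_n^2+\lambda_j\eps\sum_{n\in I}|D^+P_n|^2\lesssim\lambda_j\eps\sum_n\phi_ne_n\lesssim\eps^4\lambda_j^{2\nu}.
\]
If $c(X_j,0)\ge N\eps$, then \eqref{lower} gives $|R_j|\lesssim\lambda_j^{-2}|P_j|\lesssim\eps^2\lambda_j^{\nu-2}$. Otherwise $\lambda_j\simeq\eps$, and the same bound follows from \eqref{rough}. Since $\lambda_j\simeq\ell_j$, Theorem \ref{th2} is proved. \qed

\begin{remark}\label{sharp}
No choice of lattice data gives a uniform error $o(\eps^2)$, unless $\pa_X^4(A^p)$ vanishes identically in $\{A>0\}$. Indeed, suppose $\sup_{n,T}|R_n|=o(\eps^2)$ along a sequence $\eps\to0$. Then also $\sup_{n,T}|P_n|=o(\eps^2)$. By \eqref{err},
\[
\pa_T^2R=D^-D^+P-\pa_Tg.
\]
Test this equation with a smooth function compactly supported in $\{A>0,\ 0<T<T_0\}$, and move all derivatives and differences onto the test function. On its support, $\eps^{-2}g\to-A_{TXX}/12$ uniformly. Dividing by $\eps^2$ and passing to the limit gives $\pa_X^4(A^p)=A_{TTXX}=0$ in the sense of distributions.
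\end{remark}

\section{Conclusions and open problems}

The leading order continuum model of a granular chain requires neither precompression nor small amplitude. It describes compactly supported pulses in the sonic vacuum, for spheres with the optimal error $\mathcal O(\eps^2)$. It also remains valid while contacts open and close transversally, although the stiffness vanishes at the fronts and the potential is not smooth there.

Several questions remain. We do not claim that the rates in Theorem \ref{th1} are optimal, and inside a gap that has opened we control the strain only in the mean. Lemma \ref{layer} uses lattice data that reproduce the free flight exactly, so noisy data in a closing gap would need a further argument. We also do not know whether every solution satisfying \eqref{reg} has a contact clock. Finally, both theorems stop before shocks form. Beyond that time the p-system is not expected to describe the chain, even for strictly convex potentials \cite{BJ}.

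\begin{thebibliography}{99}
\bibitem{BBM} C. Berthon, M. Bessemoulin-Chatard and H. Mathis, Numerical convergence rate for a diffusive limit of hyperbolic systems: p-system with damping, arXiv:1609.01436.
\bibitem{BDJ} B. Bid\'egaray-Fesquet, E. Dumas and G. James, From Newton's cradle to the discrete p-Schr\"odinger equation, arXiv:1306.2105.
\bibitem{BJ} X. Blanc and M. Josien, From the Newton equation to the wave equation: the case of shock waves, arXiv:1605.00974.
\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, From the Newton equation to the wave equation in some simple cases, \emph{Netw. Heterog. Media} 7 (2012), 1--41.
\bibitem{Braun} J. Braun, Connecting atomistic and continuous models of elastodynamics, arXiv:1606.01723.
\bibitem{CKS} C. Chong, P. G. Kevrekidis and G. Schneider, Justification of leading order quasicontinuum approximations of strongly nonlinear lattices, arXiv:1303.5568.
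\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.
\bibitem{DP} E. Dumas and D. Pelinovsky, Justification of the log-KdV equation in granular chains: the case of precompression, arXiv:1405.3385.
\bibitem{EM} W. E and P. Ming, Cauchy--Born rule and the stability of crystalline solids: dynamic problems, \emph{Acta Math. Appl. Sin. Engl. Ser.} 23 (2007), 529--550.
\bibitem{HS} Y. Hu and Y. Sugiyama, Loss of regularity for solutions to 1D degenerate quasilinear wave equations, arXiv:2608.14233.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.
\bibitem{MUK} T. Makino, S. Ukai and S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, \emph{Japan J. Appl. Math.} 3 (1986), 249--257.
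\bibitem{Nest} V. F. Nesterenko, \emph{Dynamics of Heterogeneous Materials}, Springer, 2001.
\bibitem{Ole} O. A. Oleinik, On the Cauchy problem for weakly hyperbolic equations, \emph{Comm. Pure Appl. Math.} 23 (1970), 569--586.
\bibitem{OT} C. Ortner and F. Theil, Justification of the Cauchy--Born approximation of elastodynamics, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 1025--1073; arXiv:1202.3858.
\bibitem{Perrin} C. Perrin, Microscopic derivation of the one-dimensional constrained Euler equations, arXiv:2604.02844.
\bibitem{Wh} H. Whitney, Differentiable even functions, \emph{Duke Math. J.} 10 (1943), 159--160.
\end{thebibliography}

\end{document}
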